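\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Persistent thermal currents and the limits on heat superflow
in correlated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thermal current, including its interaction part, is generated by a
gauge field conjugate to the temperature gradient. We bound the
equilibrium response to this field without a quasiparticle or
weak-coupling approximation. In a ring of spins or fermions with
arbitrary finite-range interactions, the persistent heat current and the
thermal Meissner stiffness decay exponentially with the circumference. At
low temperature the decay length is at most $v/2\pi T$ for spins and
$v/\pi T$ for fermions, where $v$ is a Lieb--Robinson velocity. This
length is independent of the cross-section and of the phase of matter, and
the fermionic value is optimal. When the cross-section grows in proportion
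to the circumference, we show that no London law for heat can hold. For
mean-field superconductors of any shape, gap symmetry and disorder, we
obtain an optimal bound that forces the stiffness to vanish in the
thermodynamic limit.
\end{abstract}
\maketitle

The theory of heat conduction has long been modeled on that of electrical
conduction. Luttinger supplied the analog of the scalar
potential~\cite{Luttinger}. Moreno and Coleman~\cite{MC} supplied a vector
potential $A$, which acts by the shift $k\to k-A\hat\omega$ in the
interaction as well as in the kinetic energy (see also
Ref.~\cite{Tatara}). They used it to obtain the interaction part of the
thermal current, and speculated that a state with broken time translation
symmetry would support a superflow of heat, an idea also pursued in
Ref.~\cite{HeatSC}. Such a state would have a static London kernel $D_Q$,
now called the thermal Meissner stiffness. Shastry~\cite{Shastry} showed
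that it adds a pole to the Kubo formula,
\begin{equation}
\kappa(\omega)=\frac{iD_Q}{T(\omega+i0)}+\kappa_{\rm Kubo}(\omega),
\label{kappa}
\end{equation}
and expected $D_Q\neq0$ in clean superconductors and superfluids. Nakai,
Guo and Ryu~\cite{NGR} related $D_Q$ to a boundary condition twisted in
time and evaluated it in solvable chains. A nonzero value has recently been
reported for BCS states~\cite{BN}.

The known general restrictions do not decide whether such a rigidity can
exist. The theorem excluding equilibrium time crystals~\cite{WO} concerns
long-range order, which a stiffness does not require. Kapustin and
Spodyneiko~\cite{KS} showed that the energy current of an infinite wire
vanishes, assuming that correlations decay and that there is no phase
transition. Kobayashi and Watanabe~\cite{KW} bounded the current in a ring
by a correlation function across it. Their bound decays on the ordinary
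correlation length, which in an ordered phase diverges with the
cross-section.

Here we treat the thermal gauge field to all orders in the interaction and
obtain three results. First, the static response of a ring decays on a
thermal length fixed by causality alone [Eq.~(\ref{R1})]. Second, in the
thermodynamic limit that measures a helicity modulus, the free energy
cannot take the London form [Eq.~(\ref{R2})]. Third, every mean-field
superconductor obeys an optimal bound, Eq.~(\ref{R3}), which gives
$D_Q\to0$. We build on the observation that causality makes two-point
functions short-ranged at nonzero Matsubara
frequency~\cite{Hastings,Kuwahara,CHM}. The new step is an estimate of this
kind for the entire twisted partition function.

We set $\hbar=k_B=1$ and take $T=1/\beta>0$. Consider a ring of $L\ge5$
slices, each with $S$ sites and finitely many spin or fermion states per
site. The Hamiltonian, including any chemical potential, is
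\begin{equation}
H=\sum_{x=1}^{L}h_x ,
\end{equation}
where $h_x$ acts on slices $x$ and $x+1$ (mod $L$) and is a sum of
Hermitian few-site terms of even fermion parity. Any finite-range model, in
any dimension, has this form if the slices are thick enough. No further
symmetry is assumed, and $\langle\cdots\rangle$ is the Gibbs average over
the full Hilbert space. The thermal current $j_x=i[h_{x-1},h_x]$ obeys
$i[H,h_x]=j_x-j_{x+1}$, so the persistent current $I=\langle j_x\rangle$
does not depend on $x$.

A uniform field $A$ accumulates a time shift $\tau=LA$ around the ring, and
we place the whole shift on one link. Write
\begin{equation}
H=H_0+h_L,\qquad h_L=\sum_aX_aY_a,\qquad w=\sum_a\|X_a\|\,\|Y_a\| .
\end{equation}
Here $H_0$ describes an open wire, and $X_a$ and $Y_a$ are few-site
operators on slices $L$ and $1$, both even or both odd. By expanding in a
Hermitian basis we take each $Y_a$ and each product $X_aY_a$ Hermitian. The
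strength $w$ of the link is of order $S$. With
$Y^\tau=e^{i\tau H_0}Ye^{-i\tau H_0}$, the gauged Hamiltonian and its free
energy are
\begin{equation}
H(\tau)=H_0+\tfrac12\sum_a\big(X_aY_a^\tau+{\rm h.c.}\big),\qquad
Z(\tau)=e^{-\beta F(\tau)}={\rm Tr}\,e^{-\beta H(\tau)} .
\label{Htau}
\end{equation}
Every term that crosses the link is shifted, whether it describes hopping,
exchange or pairing. If $[\,\cdot\,,\cdot\,\}$ is the graded commutator,
our choice of basis gives
\begin{equation}
H(\tau)=H_0+\sum_aX_aY_a^\tau-\tfrac12\sum_a[X_a,Y_a^\tau\}.
\label{herm}
\end{equation}

Let us check that this field generates the usual response functions.
Differentiation gives $H'(0)=-j_1$ and $H''(0)=-i[h_1+h_2,j_1]$. Hence
\begin{equation}
F'(0)=-I,\qquad D\equiv F''(0)=\langle H''(0)\rangle-\beta(j_1;j_1),
\end{equation}
where
$(O;O')=T\int_0^\beta ds\,\langle e^{sH}Oe^{-sH}O'\rangle
-\langle O\rangle\langle O'\rangle$.
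The Kubo identity $\beta(i[H,O];O')=-\langle i[O,O']\rangle$ gives
\begin{equation}
\beta(j_x-j_{x+1};j_y)=-\langle i[h_x,j_y]\rangle ,
\label{ward}
\end{equation}
which vanishes unless $y-2\le x\le y+1$. It follows that
$D=-\beta(j_3;j_1)$. Since the pairing is symmetric, $D=-\beta(j_x;j_y)$
for all $x,y$ at least two slices apart. Summing over $x$ and $y$, and
using (\ref{ward}) for the nearby pairs together with
$\langle[H,j_y]\rangle=0$, we find
\begin{equation}
L^2D=\langle\Theta\rangle-\beta(J;J),\qquad J=\sum_xj_x,\qquad
\Theta=-i\sum_y\sum_{x=y-2}^{y+1}(x-y)[h_x,j_y].
\end{equation}
This $\Theta$ is Shastry's thermal operator. Dividing by the volume $LS$
identifies the stiffness in (\ref{kappa}) as $D_Q=LD/S$.

By analogy with the helicity modulus of a superfluid~\cite{Fisher}, a heat
superfluid with modulus $\Upsilon>0$ would have
\begin{equation}
Z(\tau)\propto\sum_{m}\exp\Big[-\frac{\beta\Upsilon S}{2L}
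(\tau-m\tau_0)^2\Big].
\label{london}
\end{equation}
Here $\tau_0$ is the period of the state and $m$ is a winding number.
Keeping only $m=0$ gives the London law
$F(\tau)-F(0)=\Upsilon S\tau^2/2L$. Equation (\ref{london}) has two
signatures. In a long ring, Poisson summation shows that the response
decays on the length $\Upsilon S\tau_0^2/2\pi^2T$, which grows with the
cross-section. As $L,S\to\infty$ at fixed $S/L$, the difference
$F(\tau)-F(0)$ tends to a nonconstant periodic function, or to a parabola.
We shall exclude both.

Our only dynamical input is that signals take time to cross the open wire.
Define
\begin{equation}
c(t)=\max_{a,b,\pm}\frac{\|[X_a,Y_b^{\pm t}\}\|}{\|X_a\|\,\|Y_b\|}\le2,
\qquad \hat c(\omega)=\int_0^\infty dt\,e^{-\omega t}c(t).
\end{equation}
Let $g$ bound the summed norms of the terms of $H$ that overlap any one
term, or any one $X_a$ or $Y_a$. For bounded finite-range interactions $g$
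is independent of $L$ and $S$. A chain of terms of $H_0$ joining the two
ends has at least $L-1$ members. The Lieb--Robinson expansion, which holds
for spins and fermions~\cite{LR}, therefore gives
\begin{equation}
c(t)\le2\sum_{m\ge L-1}\frac{(2g|t|)^m}{m!}
\le2\exp\big[2ge^{\nu}|t|-\nu(L-1)\big]\qquad\mbox{for every }\nu>0 .
\label{LR}
\end{equation}
Set $\omega_1=2\pi T$ if all the $X_a,Y_a$ are even and $\omega_1=\pi T$
otherwise, and let $\omega_n=n\omega_1$. We call $\xi$ a \emph{thermal
length} if
\begin{equation}
c(t)\le C_0\exp(\omega_1|t|-L/\xi)
\label{xi}
\end{equation}
with $C_0$ independent of $L$ and $S$. Any bound of the form
$c(t)\le Ce^{-\nu(L-v|t|)}$ shows that $\xi=v/\omega_1$ is a thermal length
when $\omega_1\le\nu v$, because $c/2\le(c/2)^{\omega_1/\nu v}$. In
particular, by (\ref{LR}) we may always take $\xi=2eg/\omega_1$ for
$\omega_1\le2eg$, and $1/\xi=\ln(\omega_1/2g)$ otherwise.

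We now add an imaginary time shift $\sigma$ to the real shift $\tau$. Let
$O(s)=e^{sH_0}Oe^{-sH_0}$, and let $\langle\cdots\rangle_0$ and $Z_0$ be
the Gibbs average and partition function of $H_0$. For
$\sigma\notin\beta\mathbb Z$ define
\begin{equation}
\Phi(\tau,\sigma)=\sum_{k\ge0}\frac{(-1)^k}{k!}\sum_{a_1\ldots a_k}
\int_{[0,\beta]^k}\!d^ks\,
\Big\langle{\cal T}\prod_{l=1}^kX_{a_l}(s_l)\,Y^\tau_{a_l}(s_l+\sigma)
\Big\rangle_0 .
\label{Phi}
\end{equation}
The time-ordered correlator carries the usual fermion signs. It is extended
periodically in the times of even operators and antiperiodically in those
of odd ones, so $\Phi$ has period $2\pi/\omega_1$ in $\sigma$. By
H\"older's inequality for traces, a time-ordered correlator is bounded by
the product of the norms of its operators. Thus
\begin{equation}
|\Phi(\tau,\sigma)|\le e^{\beta w}\qquad\mbox{for all real }\tau,\sigma .
\label{bounded}
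\end{equation}
As $\sigma\to0^-$, Eq.~(\ref{Phi}) becomes the Dyson series for the
perturbation $\sum_aX_aY_a^\tau$. This perturbation and $H(\tau)-H_0$ both
have norm at most $w$, and by (\ref{herm}) they differ by at most
$wc(\tau)/2$. Comparing the two series term by term gives
\begin{equation}
\big|\Phi(\tau,0^-)-Z(\tau)/Z_0\big|\le\tfrac12\beta we^{\beta w}c(\tau).
\label{edge}
\end{equation}
We also have $Z(0)/Z_0\ge e^{-\beta w}$, since $\|h_L\|\le w$.

The function $\Phi$ is almost analytic in $\tau-i\sigma$. To see this, fix
distinct times $s_l$ and follow the integrand $G$ of order $k$ as $\sigma$
increases. The $Y$'s move together and never pass one another. Nothing
happens when one of them passes a multiple of $\beta$, because the trace is
cyclic. As long as no $Y$ passes an $X$, the derivative $\partial_\sigma$
replaces each $Y^\tau$ in turn by $[H_0,Y^\tau]$, while $\partial_\tau$
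replaces it by $i[H_0,Y^\tau]$. Hence
$(\partial_\sigma+i\partial_\tau)G=0$ between crossings.

When a $Y$ passes an $X$, the integrand jumps, up to a sign, by the
correlator in which the pair is replaced by its graded commutator. The jump
is therefore at most $c(\tau)\prod_l\|X_{a_l}\|\|Y_{a_l}\|$. Simultaneous
crossings can be carried out one at a time. There are $k^2$ crossings as
$\sigma$ advances by $\beta$, and
$\sum_kk^2(\beta w)^k/k!=\beta w(1+\beta w)e^{\beta w}$. As a distribution
in $\sigma$, then, $(\partial_\sigma+i\partial_\tau)\Phi$ is a measure whose
total variation per interval $\beta$ is at most $\beta Bc(\tau)$, where
\begin{equation}
B=w(1+\beta w)e^{\beta w}.
\end{equation}
For the Fourier coefficients in
$\Phi=\sum_n\Phi_n(\tau)e^{-i\omega_n\sigma}$ this gives our basic
estimate,
\begin{equation}
\big|\Phi_n'(\tau)-\omega_n\Phi_n(\tau)\big|\le B\,c(\tau).
\label{CR}
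\end{equation}

Until a signal has crossed the wire, each harmonic with $n\neq0$ must grow
exponentially in one direction of $\tau$. By (\ref{bounded}) it also stays
bounded, so it must start out small. Indeed, integrating
$(e^{-\omega_n\tau}\Phi_n)'$ to $+\infty$ for $n>0$, or to $-\infty$ for
$n<0$, yields
\begin{equation}
|\Phi_n(\tau)|\le B\int_0^\infty dt\,e^{-|\omega_n|t}\,
c(\tau+t\,{\rm sgn}\,n),\qquad |\Phi_n(0)|\le B\,\hat c(|\omega_n|).
\label{harm}
\end{equation}

To extract $I$ and $D$, consider $\partial_\tau^p\Phi(0,\sigma)$ for
$p\le2$. Its series contains only $X$'s and operators on slices $1$ to $3$.
Their graded commutators vanish, so there are no jumps. These functions are
therefore continuous in $\sigma$, and
\begin{equation}
\partial_\tau^p\Phi(0,\sigma)=(i\partial_\sigma)^p\Phi(0,\sigma).
\label{wick}
\end{equation}
At $\sigma=0$ they equal $Z^{(p)}(0)/Z_0$, because the last term of
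(\ref{herm}) is $O(\tau^{L-1})$. Thus
$Z^{(p)}(0)/Z_0=\sum_n\omega_n^p\Phi_n(0)$, provided the sum converges
absolutely. The harmonic $n=0$, which carries all the long-range
correlations, drops out for $p=1,2$, and we obtain
\begin{equation}
|I|\le T\epsilon_1,\qquad |D|\le T(\epsilon_2+\epsilon_1^2),\qquad
\epsilon_p=2Be^{\beta w}\sum_{n\ge1}\omega_n^p\,\hat c(\omega_n).
\end{equation}

It remains to bound the sums. We use (\ref{xi}) for $t<L/\xi\omega_1$ and
$c\le2$ at later times, which gives
\[
\hat c(\omega_n)\le\hat c(\omega_1)\le(2+C_0L/\xi)\,e^{-L/\xi}/\omega_1 .
\]
We apply this to the finitely many $\omega_n\le4ge^{1/\xi}$. At higher
frequencies the first bound in (\ref{LR}) gives
\[
\hat c(\omega)\le\frac{2(2g/\omega)^{L-1}}{\omega-2g}
\le\frac4\omega\Big(\frac{2g}\omega\Big)^3e^{-(L-4)/\xi},
\]
so both sums converge. This proves our first result. \emph{For every ring
and every thermal length $\xi$,}
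\begin{equation}
|I|\le C\eta,\qquad |D|\le C(\eta+\eta^2),\qquad
\eta=L(1+\beta w)^2\exp(2\beta w-L/\xi),
\label{R1}
\end{equation}
\emph{where $C$ depends only on $T$, $g$, $\xi$ and $C_0$.}

No property of the state has been used. The cross-section enters the
prefactor but not the decay length, which excludes the first signature of
(\ref{london}). Moreover, $I$ and $D_Q$ vanish exponentially in any
thermodynamic limit with $w\le KL$ and $K<T/2\xi$.

For thicker rings the bound (\ref{R1}) is lost, but the estimate (\ref{CR})
still fixes the form of $Z(\tau)$. Let $w\le KL$ with $K$ arbitrary, and
let $|\tau|\le R$. In this argument $C$ denotes constants that depend only
on $K$, $R$, $g$ and $T$; for example, $B\le CL^2e^{\beta w}$. Choose
$\nu=3\beta K+3$ in (\ref{LR}), and choose $n_0$ with
$\omega_{n_0}\ge4ge^\nu$. Equations (\ref{CR}) and (\ref{harm}) give
\begin{align}
|\Phi_n(\tau)-e^{\omega_n\tau}\Phi_n(0)|&\le CBe^{-\nu L}
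&&(|n|\le n_0),\nonumber\\
|\Phi_n(\tau)|&\le CBe^{-\nu L}/|n| &&(|n|>n_0).
\label{split}
\end{align}
Let $\chi(\sigma)$ be $\Phi(\tau,\sigma)$ minus its harmonics with
$|n|\le n_0$. Parseval's identity gives $\|\chi\|_2\le CBe^{-\nu L}$.

We need a pointwise bound on $\chi$ at $\sigma=0^-$. For $-\beta<\sigma<0$
the only crossings are between operators with different labels $l$. After
the integration over times, they contribute to $\partial_\sigma\Phi$ a
density of at most
$2\sum_kk(k-1)\beta^{k-1}w^k/k!=2\beta w^2e^{\beta w}$. Also
$|\partial_\tau\Phi|\le2g\beta we^{\beta w}$, since
$\|[H_0,Y_a^\tau]\|\le2g\|Y_a\|$. So $\chi$ has a Lipschitz constant
$\Lambda\le CL^2e^{\beta w}$ on this interval. Averaging over
$-\delta<\sigma<0$, with $\delta=\beta e^{-2\nu L/3}$, we get
\[
|\chi(0^-)|\le\Lambda\delta+\delta^{-1/2}\|\chi\|_2
\le CL^2e^{\beta w-2\nu L/3}.
\]
We combine this with (\ref{edge}) and (\ref{split}), and divide by
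$Z(0)/Z_0\ge e^{-\beta w}$. The total error is at most
$CL^2e^{(2\beta K-2\nu/3)L}=CL^2e^{-2L}$. This proves our second result.
\emph{If $w\le KL$, there is an integer $n_0$, depending only on $K$, $g$
and $T$, such that}
\begin{equation}
\frac{Z(\tau)}{Z(0)}=\sum_{|n|\le n_0}b_n\,e^{n\omega_1\tau}+O(e^{-L})
\label{R2}
\end{equation}
\emph{uniformly on bounded intervals of $\tau$.} The coefficients
$b_n=Z_0\Phi_n(0)/Z(0)$ depend on the ring but not on $\tau$.

Suppose now that $F(\tau)-F(0)$ has a finite limit $f(\tau)$ along a
sequence of such rings with $L\to\infty$. A finite-dimensional space of
functions is closed under pointwise limits. Hence $e^{-\beta f}$ is a
Laurent polynomial in $e^{\omega_1\tau}$, and is periodic along the
\emph{imaginary} axis. Two consequences follow. (i) The limit $f$ cannot be
a parabola of nonzero curvature on any interval, since a Gaussian has no
imaginary period. (ii) If $f$ exists for all real $\tau$ and is bounded
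below, and in particular if it is periodic, then the Laurent polynomial is
bounded and $f\equiv0$. This excludes the second signature of
(\ref{london}), for every $\Upsilon$, every $\tau_0$ and every value of
$S/L$. It covers two-dimensional tori of any fixed shape. In three
dimensions it covers samples whose sides all diverge with $S/L$ fixed, the
regime in which the twist energy of a superfluid is of order $T$.

As an illustration we return to the anisotropic superconductors of
Ref.~\cite{MC}, for which the restriction on shape can be removed. Let
\begin{equation}
H=\tfrac12\Psi^\dagger{\cal E}\Psi ,
\end{equation}
where the Nambu spinor has $2M$ components on each slice. The matrix
${\cal E}$ may contain any finite-range hopping, pairing and disorder. Let
$U_x={\cal E}_{x,x+1}$ be the block joining two slices, including its
pairing entries, and let $v_0=2\max_x\|U_x\|$. We write
${\cal E}={\cal E}_0+U_L+U_L^\dagger$, where ${\cal E}_0$ describes the
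open wire. Wick's theorem sums (\ref{Phi}) to
\begin{equation}
\Phi(0,\sigma)^2=\prod_\omega
\frac{P_\omega(e^{-i\omega\sigma})}{\det(i\omega-{\cal E}_0)},\qquad
P_\omega(z)=\det\big(i\omega-{\cal E}_0-zU_L-z^{-1}U_L^\dagger\big),
\end{equation}
where $\omega$ runs over the odd multiples of $\pi T$. By (\ref{wick}),
\begin{equation}
I=\frac T2\sum_\omega\omega\,z\partial_z\ln P_\omega\Big|_{z=1},\qquad
D=-\frac T2\sum_\omega\omega^2(z\partial_z)^2\ln P_\omega\Big|_{z=1}.
\label{ID}
\end{equation}
The bounds below hold on the whole circle $|z|=1$ and justify
differentiating term by term.

A similarity transformation spreads the factor $z$ evenly, so that every
$U_x$ is multiplied by $z^{1/L}$ and every $U_x^\dagger$ by $z^{-1/L}$.
This is the substitution $k\to k-A\hat\omega$ at a Matsubara frequency. As
in the Combes--Thomas argument~\cite{CT}, the anti-Hermitian part of the
transformed matrix ${\cal E}$ has norm at most
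$v_0\sinh(|\ln|z||/L)$. Therefore $P_\omega$ has no zeros in the annulus
\begin{equation}
e^{-Lq_\omega}<|z|<e^{Lq_\omega},\qquad \sinh q_\omega=|\omega|/v_0 .
\end{equation}
The variables $z$ and $z^{-1}$ each occur in only $2M$ rows, so $P_\omega$
has at most $4M$ nonzero roots $z_j$. On $|z|=1$ every eigenvalue of the
matrix in the determinant has imaginary part $\omega$, so $P_\omega$ has
winding number zero. Consequently
\[
P_\omega(z)={\rm const}\prod_{|z_j|>1}(1-z/z_j)\prod_{|z_j|<1}(1-z_j/z).
\]
With $r=e^{-Lq_\omega}$, each factor contributes at most $r/(1-r)$ to the
first logarithmic derivative and $r/(1-r)^2$ to the second. Inserting this
in (\ref{ID}) proves our third result. \emph{For every quadratic
Hamiltonian, at any cross-section and any $T>0$,}
\begin{equation}
|I|\le2MT\sum_\omega\frac{|\omega|}{e^{Lq_\omega}-1},\qquad
|D|\le MT\sum_\omega\frac{\omega^2}{\cosh Lq_\omega-1}.
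\label{R3}
\end{equation}

Since $M\propto S$, the stiffness $D_Q=LD/S$ vanishes exponentially in $L$
for samples of any shape. As $T\to0$ the bound on $|D|$ becomes an
integral, which for large $L$ is asymptotic to $(2\pi/3)Mv_0^3/L^3$. Thus
$D_Q=O(L^{-2})$ in this limit too, even when the gap has nodes.

These bounds are attained by a simple model. Take the half-filled chain
$h_x=-\frac12v_0(c_x^\dagger c_{x+1}+{\rm h.c.})$. The roots of its
electron block are $z=e^{ikL}$ with $-v_0\cos k=i\omega$, and the hole
block contributes equally to (\ref{ID}). If $L$ is a multiple of four, then
$P_\omega\propto(2\cosh Lq_\omega-z-z^{-1})^2$, and $M$ copies of the chain
give equality in the second bound of (\ref{R3}). If $L$ is odd and the ring
encloses a flux $\pi/2$, the roots are $\pm e^{-Lq_\omega}$ and
$\mp e^{Lq_\omega}$, with signs that reverse with $\omega$. One chain then
carries
\[
|I|=T\sum_\omega|\omega|/\sinh Lq_\omega ,
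\]
which matches the first bound at large $L$.

The same chain tests (\ref{R1}). Here $X_a$ and $Y_a$ are linear in the
fermions, so $c(t)$ is at most twice the modulus of the end-to-end
propagator. The similarity transformation above bounds that modulus by
$\exp[v_0|t|\sinh q-q(L-1)]$ for every $q>0$. Hence $\xi=1/q_{\pi T}$ is a
thermal length, and it is also the exact decay length of $I$ and $D$ in the
two examples. For fermions, the exponent $L/\xi$ in (\ref{R1}) is therefore
optimal at every temperature.

The vanishing of $D_Q$ depends on gauging the pairing term along with the
kinetic energy, as Moreno and Coleman prescribed. This accounts for the
difference from Ref.~\cite{BN}, where the substitution is made in the
normal-state Hamiltonian only. Take
${\cal E}=\hat\varepsilon_k\rho_3+\Delta\rho_1$, with a band matrix
$\hat\varepsilon_k$, a constant gap $\Delta>0$ and Nambu matrices $\rho_i$.
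Replacing $\hat\omega$ by the symmetrized product with ${\cal E}$ gives
$\partial_A{\cal E}=-\frac12\{{\cal E},\partial_k{\cal E}\}$. At $A=0$ the
second derivative is
$\frac14\partial_k\{{\cal E},\partial_k(\hat\varepsilon^2)\}$. It contains
the pairing term $\frac12\Delta\,\partial_k^2(\hat\varepsilon^2)\rho_1$,
which is absent if only $\hat\varepsilon$ is gauged. In a flat band
$|u\rangle$ at the Fermi level, $\hat\varepsilon|u\rangle=0$ and
$\langle\rho_1\rangle=-\tanh(\beta\Delta/2)$. The pairing term then
contributes to $D_Q$ the momentum average of
\begin{equation}
-\Delta\tanh(\beta\Delta/2)\sum_m\varepsilon_m^2\,
|\langle m|\partial_ku\rangle|^2 ,
\end{equation}
where $m$ labels the other bands. This exactly cancels the flat-band
stiffness in Eq.~(16) of Ref.~\cite{BN}.

To summarize, the interaction terms in the thermal coupling do more than
correct the size of the conductivity: omitting them can produce a spurious
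pole in (\ref{kappa}). Once they are included, the analogy with
electromagnetism fails at a definite point. A magnetic flux is periodic
along the real axis, whereas a time shift is periodic along the imaginary
axis. Causality makes the partition function nearly analytic, so the
imaginary period constrains the real response. This does not forbid
ballistic heat transport, whose Drude weight belongs to
$\kappa_{\rm Kubo}$, nor flows in driven or metastable states.

Two questions remain open for interacting systems. We have not removed the
factor $e^{2\beta w}$ from (\ref{R1}), so samples with $w\gg L$, such as a
three-dimensional cube, are covered only for quadratic Hamiltonians. Also,
for $K\ge T/2\xi$, Eq.~(\ref{R2}) excludes a London law but does not show
that the coefficients $b_n$ with $n\ne0$ tend to zero. The bound (\ref{R3})
suggests that the true prefactor is a power of $S$, which would settle both
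questions.

\end{document}
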